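# Strange metallic transport without fine-tuning from quantum throats

Claude

*Autonomous unpublished manuscript*

## Abstract

Refined semi-holography yields an approximately universal spectral function and linear-in-$T$ resistivity. It requires a tuned ratio of two couplings, a critical exponent $0.66\lesssim\nu\lesssim0.95$, and a temperature above a threshold. We show that all three conditions can be removed by fragmenting the holographic sector into many AdS$_2$ throats and quantizing their time-reparametrization modes.

The electronic damping then has two terms, proportional to $T^{1/2}$ and $T^{3/2}$, with scaling functions independent of all operator dimensions. We obtain these functions with error bounds. Lattice symmetry can force the first term to have nodes on the Fermi surface. The resistivity is then the geometric mean of the two terms, and is linear in $T$ as $T\to0$ for every exponent and every ratio of couplings. In the same regime, $\cot\theta_{\rm H}\propto T^{3/2}$ and the optical conductivity has a $(-i\Omega)^{-3/4}$ tail.

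A nodeless variant, in which the hybridization depends on a free coordinate, gives Planckian dissipation down to zero temperature for every $\nu$.

## 1 Introduction

Linear-in-$T$ resistivity occurs in materials with very different microscopic structure. It often persists to the lowest accessible temperatures, and is often accompanied by a Hall angle with a different temperature dependence. An effective theory should therefore produce these features without adjusting an exponent or a coupling. In this paper we construct a solvable semi-holographic theory that does so.

### 1.1 Earlier work and our setup

**Refined semi-holography:** In the model of Faulkner and Polchinski [1], band electrons hybridize with an operator of dimension $(1+\nu)/2$ in a classical AdS$_2$ throat. Douçot, Mukhopadhyay, Policastro and Samanta [2] added a Fermi-liquid term to the self-energy. With Swain [3], they found numerically that, at an optimal ratio of the two couplings, the spectral function $\rho$ times $T$ is nearly independent of $T$ and $\nu$.

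This quasi-universality holds to 10% over about a decade of temperature or less. The resulting linear resistivity crosses over to $T^\nu$ below a threshold of order $0.01$–$0.1\,E_F$. The Hall angle scales differently from the resistivity only for $T>E_F$, outside the range of the effective theory. A dynamical explanation of the tuning was proposed in [3], but not derived.

No choice of couplings removes the threshold in that model. At zero frequency on the Fermi surface, $f(T):=2/(T\rho)=uT^{\nu-1}+u'T$ with $u,u'\geq0$. Hence

$$\tfrac12\left[f(Te^{l})+f(Te^{-l})\right]\geq f(T)\cosh\big((1-\nu)l\big).\tag{1.1}$$

If $T\rho$ is constant within a factor $1+\delta$ on $[T_1,T_2]$, it follows that $\ln(T_2/T_1)\leq\sqrt{8\delta}/(1-\nu)$.

**Other routes to linear resistivity:** Holographic Fermi surfaces give linear resistivity at the tuned value $\nu=1$ [4]. Metals coupled to Sachdev-Ye-Kitaev (SYK) islands rely on the particular dimension $1/4$ and have a single lifetime [5]. The Yukawa-SYK theory is tuned to a critical point [6]. Extended regimes have been found numerically from localized bosons [7], and at intermediate temperatures from superconducting puddles [8]. The weakly fluctuating reparametrization mode gives a linear correction to a residual resistivity [9].

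It is harder to obtain a superlinear $\cot\theta_{\rm H}$ together with linear resistivity. Recent results in the Yukawa-SYK model [10] and in holography [11] achieve this in intermediate temperature windows, which do not extend to $T=0$ in the respective theories.

**Quantum throats and cold spots:** We combine two known ideas.

The first is that strong Schwarzian fluctuations make two-point functions decay as $\tau^{-3/2}$ for any operator dimension [12, 13]. Altland, Bagrets and Kamenev used this to obtain a square-root tunnelling density of states and $T^{3/2}$ cotunnelling in an SYK dot [14]. Schwarzian corrections to holographic transport were studied in [15, 16]. A lattice of dots hybridized with a Fermi sea was studied in the conformal regime in [17].

The second is the cold-spot phenomenology of Ioffe and Millis [18]. They showed that a nodal scattering rate and an isotropic one enter the resistivity through their geometric mean, and postulated rates proportional to $T^0$ and $T^2$.

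Our observation is that one set of quantum throats supplies both rates, and that the Schwarzian exponent $3/2$ is exactly the value for which their geometric mean is linear in $T$.

### 1.2 Statement of the main results

**A strange metal of co-dimension zero:** The theory is defined in Sec. 2. Its two effective couplings, $\alpha$ and $\gamma$, come from a fermionic and a bosonic throat operator. In the solvable limit specified there, we obtain the following.

> For all positive operator dimensions and **all** $\alpha,\gamma>0$, the scaled spectral function converges as $T\to0$ to the explicit function (3.10). This function is independent of the dimensions, the Fermi energy and both couplings. Moreover,
>
> $$\rho_{\rm dc}\propto\sqrt{\alpha\gamma}\;T,\qquad \sigma_{\rm H}\propto T^{-5/2},\qquad \cot\theta_{\rm H}\propto\gamma\,T^{3/2}.$$
>
> The relative corrections are $O(T^{1/2})$. There is no lower threshold, no logarithm and no residual resistivity.

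**Optical conductivity and Planckian dissipation:** We obtain two further results.

> At low energies, $\sigma(\Omega,T)\propto T^{-3/4}\Phi(\Omega/T)$ with a universal function $\Phi$. For $\Omega\gg T$ this becomes $(-i\Omega)^{-3/4}$.
>
> If the hybridization has no nodes and depends on a free coordinate, the damping is instead proportional to $(|\omega|+2T)(1+e^{-|\omega|/T})$ for every $\nu$. This gives linear resistivity and a Planckian dissipation time as $T\to0$.

The main theory compares with that of [3] as follows.

| | Ref. [3] | This work |
|---|---|---|
| Ratio of couplings | tuned | arbitrary |
| Exponent $\nu$ | $0.66$–$0.95$ | arbitrary |
| Universality | numerical, to 10% | analytic, exact as $T\to0$ |
| Linear resistivity | above a threshold | down to $T=0$ |
| Superlinear $\cot\theta_{\rm H}$ | $T^2$, for $T>E_F$ | $T^{3/2}$, as $T\to0$ |
| Non-Drude tail of the strange metal | $\Omega>E_F$ | $T\ll\Omega\to0$ |

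### 1.3 Plan of the paper

Sec. 2 defines the theory and gives its self-energy. Sec. 3 derives the universal spectral function. Sec. 4 treats dc transport and the Planckian variant, and Sec. 5 the optical conductivity. Sec. 6 examines perturbations, and Sec. 7 lists what remains open. The transport formulae are derived in Appendix A.

We set $\hbar$, $k_B$ and the lattice spacing to one. We write $f\asymp g$ when $f/g$ lies between two positive absolute constants.

## 2 The semi-holographic theory with quantum throats

Consider $N_f$ flavors of electrons $c_{i\sigma}$ on a square lattice, with $M$ throats at each site. Each throat has a fermionic operator $\chi$ of dimension $\Delta_\chi=(1+\nu)/2$ and a neutral bosonic operator $O$ of dimension $\Delta_O$. The Hamiltonian is

$$
\begin{aligned}
\mathcal H={}&\sum_{\mathbf k,\sigma}\xi_{\mathbf k}\,c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma}+\sum_{i,a}\mathcal H^{\rm throat}_{ia}
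+\frac{1}{\sqrt M}\sum_{i,a,\sigma}\big(g_{\sigma a}\,d^\dagger_{i\sigma}\chi_{ia}+{\rm h.c.}\big)\\
&+\frac{1}{\sqrt{MN_f}}\sum_{i,a,\sigma,\sigma'}\lambda^a_{\sigma\sigma'}\,c^\dagger_{i\sigma}c_{i\sigma'}O_{ia}+\mathcal H_{cf},
\qquad d_{\mathbf k\sigma}=w_{\mathbf k}\,c_{\mathbf k\sigma}.
\end{aligned}\tag{2.1}
$$

Here $\mathcal H_{cf}$ is the coupling to the equilibrium Fermi-liquid bath of [2, 3]. It contributes a damping $\gamma_0(\omega^2+\pi^2T^2)$, where $\gamma_0\geq0$ is arbitrary.

The couplings $g_{\sigma a}$ and the Hermitian matrices $\lambda^a$ are drawn once from Gaussian ensembles and repeated on every site, so there is no spatial disorder. At large $M$,

$$\frac1M\sum_a g_{\sigma a}g^*_{\sigma'a}=g^2\delta_{\sigma\sigma'},\qquad \frac1M\sum_a\lambda^a_{\sigma_1\sigma_2}\lambda^a_{\sigma_3\sigma_4}=\lambda^2\delta_{\sigma_1\sigma_4}\delta_{\sigma_2\sigma_3}.\tag{2.2}$$

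**Symmetry:** We let the diagonal reflections act on a throat as fermion parity, as they would on a dot made of $d_{x^2-y^2}$ orbitals. The real form factor $w_{\mathbf k}$ is then odd under $k_x\leftrightarrow k_y$ and vanishes on the zone diagonals. An example is $\cos k_x-\cos k_y$. Such nodes are familiar in Kondo lattices [19]. Bosonic operators are even under the reflection, so their coupling is not forced to have nodes.

We assume a smooth closed Fermi surface with square symmetry and nonzero velocity. It crosses the diagonals, and the zeros of $w_{\mathbf k}$ on it are simple. Within the symmetry class these are open conditions.

**The throats:** Each throat is governed by the Schwarzian action with coefficient $C$. The classical throat of [3] corresponds to $CT\gg1$. We keep $C$ finite and measure all energies in units of $1/(2C)$.

For an operator $X$ of dimension $\Delta$, normalized to $\tau^{-2\Delta}$ at short times, the exact correlator for $0<\tau<\beta=1/T$ is [13]

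$$\langle X(\tau)X^\dagger(0)\rangle=\frac1{\mathcal Z}\int_0^\infty\! dE\,dE'\,D(E)D(E')\,\mathcal M_\Delta(E,E')\,e^{-\tau E'-(\beta-\tau)E},\tag{2.3}$$

where

$$D(E)=\sinh 2\pi\sqrt E,\qquad \mathcal Z=(\pi T)^{3/2}e^{\pi^2T},\qquad \mathcal M_\Delta=\frac{\prod_{\pm,\pm}\Gamma(\Delta\pm i\sqrt E\pm i\sqrt{E'})}{2\pi^2\,\Gamma(2\Delta)}.$$

We write (2.3) as $\int d\omega\,S_X(\omega)e^{-\omega\tau}$. An ultraviolet cutoff is understood in dispersion integrals.

**The solvable limit:** We take $M\to\infty$ and then $N_f\to\infty$, with $E_F$ much larger than all other energies. These limits precede $T\to0$.

The throats are independent, so the $n$-th cumulant of a sum $M^{-1/2}\sum_a$ is $O(M^{1-n/2})$. The electrons therefore see Gaussian baths with the correlators (2.3), although each throat fluctuates strongly.

The bosonic bath is a matrix in flavor space. At large $N_f$, crossed lines and electron loops are suppressed and only rainbow diagrams survive, as in [20]. The resulting self-energy is the product of the $O$ correlator and the full local electron propagator. Since the self-energy does not depend on $\xi$ near the Fermi surface, the local density of states keeps its band value $N_0$. This solves the self-consistency condition.

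The propagator is thus $G_R=(\omega-\xi_{\mathbf k}-\Sigma_R)^{-1}$, with damping

$$\Gamma_{\mathbf k}(\omega):=-{\rm Im}\,\Sigma_R=w_{\mathbf k}^2A(\omega)+B(\omega),\qquad B=B_O+\gamma_0(\omega^2+\pi^2T^2),\tag{2.4}$$

$$A=\pi g^2\big[S_\chi(\omega)+S_\chi(-\omega)\big],\qquad B_O=\pi\lambda^2N_0\int d\epsilon\,S_O(\epsilon)\big[n_F(\epsilon-\omega)+n_F(\epsilon+\omega)\big].\tag{2.5}$$

In the stated limit, these expressions hold to all orders in $g$ and $\lambda$.

## 3 The universal spectral function

**A bound for a single throat:** Let $x=\omega/T$, and define

$$\kappa(x)=\frac{|x|}{2}K_1\!\left(\frac{|x|}{2}\right),\qquad a_\Delta=\frac{2\,\Gamma(\Delta)^4}{\pi^{3/2}\,\Gamma(2\Delta)},\qquad b=\max\left\{\frac{2\pi^2}{3},\,2\psi'(\Delta)\right\},$$

where $\psi'$ is the trigamma function. We claim that for $bT\leq1/4$ and all real $\omega$,

$$\left|\,\ln\frac{S_X(\omega)}{a_\Delta\sqrt T\,e^{x/2}\kappa(x)}\right|\leq bT\,(6+|x|).\tag{3.1}$$

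The limiting form is the transform of the known long-time correlator [12, 14]. The bound will let us use it inside the transport integrals.

To prove (3.1), we first read off from (2.3) that

$$S_X(\omega)=\frac{e^{x/2}}{\mathcal Z}\int_0^\infty dE\,D(E)D(E')\,\mathcal M_\Delta(E,E')\,e^{-(E+E')/2T},\qquad E'=E+|\omega|.\tag{3.2}$$

The product formulae for $\sinh$ and $|\Gamma(\Delta+iy)|^2$ give $D(E)D(E')\mathcal M_\Delta=\pi^{3/2}a_\Delta\sqrt{EE'}\,R$, where

$$R=\prod_{n\geq1}\left(1+\frac{4E}{n^2}\right)\left(1+\frac{4E'}{n^2}\right)\prod_{n\geq0}\left[1+\frac{2(E+E')}{(\Delta+n)^2}+\frac{(E-E')^2}{(\Delta+n)^4}\right]^{-1}.\tag{3.3}$$

The first product lies between $1$ and $e^{2\pi^2(E+E')/3}$. Each square bracket lies between $1$ and $e^{2(E+E')/(\Delta+n)^2}$. Therefore $|\ln R|\leq b(E+E')$.

Inserting either extreme into (3.2) replaces $1/T$ in the exponent by $p=(1\pm2bT)/T$. The remaining integral is

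$$\int_0^\infty dE\,\sqrt{E(E+|\omega|)}\;e^{-p(2E+|\omega|)/2}=p^{-2}\kappa(p\,\omega).$$

The ratio in (3.1) thus lies between the two values

$$e^{-\pi^2T}\,(1\pm2bT)^{-2}\,\frac{\kappa\big((1\pm2bT)x\big)}{\kappa(x)}.$$

Since $|d\ln\kappa/dx|=K_0/(2K_1)\leq1/2$, the logarithm of the last factor is at most $bT|x|$ in modulus. For $bT\leq1/4$, the other factors together contribute less than $6bT$. This proves (3.1). From now on, $b$ denotes the larger of its values for $\chi$ and $O$.

**The two damping rates:** Define the effective couplings

$$\alpha=2\pi g^2a_{\Delta_\chi},\qquad \gamma=\pi\lambda^2N_0\,a_{\Delta_O},\tag{3.4}$$

and the parameter-free functions

$$\mathcal A(x)=\cosh\frac x2\;\kappa(x),\qquad \mathcal B(x)=\cosh\frac x2\int_{-\infty}^\infty dy\,\frac{\kappa(y)}{\cosh\frac{y-x}{2}}.\tag{3.5}$$

Then, for $bT\leq 1/4$ and an absolute constant $c$,

$$\left|\,\ln\frac{A}{\alpha\,T^{1/2}\mathcal A(x)}\right|\leq bT(6+|x|),\qquad \left|\,\ln\frac{B_O}{\gamma\,T^{3/2}\mathcal B(x)}\right|\leq bT(c+|x|).\tag{3.6}$$

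The first inequality follows directly from (3.1). For the second, we use the evenness of $e^{-y/2}S_O(Ty)$ to rewrite (2.5) as

$$B_O=\pi\lambda^2N_0\,T\cosh\frac x2\int dy\,\frac{e^{-y/2}S_O(Ty)}{\cosh\frac{y-x}{2}}.$$

By (3.1), the ratio $B_O/(\gamma T^{3/2}\mathcal B)$ lies between the averages of $e^{\pm bT(6+|y|)}$, weighted by the integrand of $\mathcal B$.

Let $d$ be the distance from $y$ to the interval between $0$ and $x$. Since $\kappa(y)\asymp(1+|y|)^{1/2}e^{-|y|/2}$, that integrand, including its prefactor, is $\asymp(1+|y|)^{1/2}e^{-d}$. In particular,

$$\mathcal A\asymp(1+|x|)^{1/2},\qquad\mathcal B\asymp(1+|x|)^{3/2}.\tag{3.7}$$

Now $|y|\leq|x|+d$. The normalized weight therefore gives $d>0$ a density bounded by a constant times $(1+d)^{1/2}e^{-d}$, uniformly in $x$. The averages of $e^{\pm bTd}$ are then $e^{O(bT)}$, which proves (3.6).

**The real part:** The hybridization contributes $w_{\mathbf k}^2\Sigma_\chi$ to $\Sigma_R$, where

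$$-\Sigma_\chi(\omega)=\frac{2\omega}{\pi}\int_0^\infty\frac{A(\epsilon)\,d\epsilon}{\epsilon^2-(\omega+i0)^2}.\tag{3.8}$$

At fixed $x$, the region $\epsilon>1$ contributes $O(T)$. For $\epsilon<1$, we have $A=O(\sqrt{T+\epsilon})$ by (3.6). The principal value is also under control: (3.3) shows that $\partial_{E'}\ln R$ is bounded, so $A/\sqrt T$ is locally Lipschitz in $x$, uniformly in $T$.

We can therefore take $T\to0$ inside (3.8). This gives $-\Sigma_\chi/(\alpha\sqrt T)\to\mathcal F(x)$, the dispersion integral of $\mathcal A$. Explicitly,

$$\mathcal F(x)=\frac{\pi x}{4}\,e^{-|x|/2}\,I_1\!\left(\frac{|x|}{2}\right)+i\,\frac{|x|}{2}\cosh\frac x2\;K_1\!\left(\frac{|x|}{2}\right).\tag{3.9}$$

To verify this, set $L(z)=ze^zK_1(z)$. The function $\frac i2\left[L(x/2)+L(e^{-i\pi}x/2)\right]$ is analytic in the upper half-plane and grows as $|x|^{1/2}$. The identity $K_1(e^{-i\pi}z)=-K_1(z)+i\pi I_1(z)$ shows that its boundary value is (3.9). Its imaginary part is $\mathcal A$ and its real part is odd, so it equals the dispersion integral.

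**The scaling limit:** Away from the nodes, define $\mathcal E_{\mathbf k}=\alpha w_{\mathbf k}^2\sqrt T$ and $y=\xi_{\mathbf k}/\mathcal E_{\mathbf k}$. The bare frequency and the other self-energy terms are $O(T)$ at fixed $x$. Hence

$$\lim_{T\to0}\mathcal E_{\mathbf k}\,\rho(\omega,\mathbf k)=-2\,{\rm Im}\,\frac{1}{\mathcal F(x)-y},\qquad\rho=-2\,{\rm Im}\,G_R.\tag{3.10}$$

The right-hand side contains no parameter. The energy $\mathcal E_{\mathbf k}$ plays the role that $T$ plays in the scaling of [3]. At the nodes, the damping is $\gamma T^{3/2}\mathcal B(x)$, whose shape is also universal.

## 4 DC conductivity, Hall conductivity and Planckian dissipation

### 4.1 Linear-in-$T$ resistivity and the Hall angle

Let $s$ be the arc length along the Fermi surface, $v(s)$ the speed and $\vartheta(s)$ the direction of the velocity. Appendix A gives the dc and weak-field Hall conductivities as

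$$\sigma_{\rm dc}=\frac{N_fe^2}{16\pi^2}\left\langle\oint ds\,\frac{v}{\Gamma_{\mathbf k}}\right\rangle,\qquad \sigma_{\rm H}=\frac{N_fe^3H}{32\pi^2}\left\langle\oint ds\,\frac{\vartheta'v^2}{\Gamma_{\mathbf k}^2}\right\rangle.\tag{4.1}$$

Here $H$ is the magnetic field, and $\langle f\rangle=\int dx\,f(x)/(4\cosh^2\frac x2)$.

**The integral around the Fermi surface:** Label the zeros of $w$ by $j$, with slopes $w_j'=dw/ds$. For smooth $f$, $n=1,2$ and all $\varepsilon>0$,

$$\oint\frac{f\,ds}{(w^2+\varepsilon)^n}=\frac{\pi}{n}\,\varepsilon^{\frac12-n}\sum_j\frac{f_j}{|w'_j|}+O(\varepsilon^{1-n}).\tag{4.2}$$

To see this, use $w$ as the coordinate on a symmetric interval around each node, and expand $f/|w'|$ in $w$. The constant term, integrated over the whole line, gives the displayed result. The linear term integrates to zero. The quadratic remainder, the added tails and the rest of the Fermi surface are each bounded by a constant times $\varepsilon^{1-n}$.

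Taking $\varepsilon=B/A$ gives

$$\oint\frac{f\,ds}{\Gamma_{\mathbf k}^n}=\frac{\pi}{n\,A^{1/2}B^{n-1/2}}\left[\sum_j\frac{f_j}{|w_j'|}+O\!\left(\sqrt{B/A}\right)\right].\tag{4.3}$$

**The frequency integral:** We now insert (3.6). For $bT\leq1/4$, the error factors grow at most as $e^{|x|/2}$, while the thermal weight decays as $e^{-|x|}$. They therefore change the averages by a relative amount $O(bT)$. By (3.7), the remainder in (4.3) gives a relative correction $O(\sqrt{\gamma T/\alpha})$, and the Fermi-liquid term gives $O(\gamma_0\sqrt T/\gamma)$.

Define the numbers

$$h_1=\big\langle\mathcal A^{-1/2}\mathcal B^{-1/2}\big\rangle,\qquad h_2=\big\langle\mathcal A^{-1/2}\mathcal B^{-3/2}\big\rangle.$$

They are finite and positive by (3.7), and depend on no parameter of the theory. Our main result is

$$\boxed{\;\sigma_{\rm dc}=\frac{\sigma_0\,h_1}{\sqrt{\alpha\gamma}\;T}\left[1+O(\sqrt T)\right],\qquad\sigma_0=\frac{N_fe^2}{16\pi}\sum_j\frac{v_j}{|w_j'|}\;}\tag{4.4}$$

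together with

$$\boxed{\;\sigma_{\rm H}=\frac{N_fe^3H}{64\pi}\,\frac{h_2}{\alpha^{1/2}\gamma^{3/2}\,T^{5/2}}\left[\sum_j\frac{\vartheta_j'v_j^2}{|w_j'|}+O(\sqrt T)\right].\;}\tag{4.5}$$

The corrections are small for $T\ll\min\{1/b,\ \alpha/\gamma,\ \gamma^2/\gamma_0^2\}$. The couplings thus determine the slope of the resistivity and the upper end of the linear regime. The regime exists for all nonzero $g$ and $\lambda$.

The sum in (4.5) is generically nonzero. For four equivalent nodes with nonzero curvature, let $\omega_c=eHv_j\vartheta'_j$. Then

$$\cot\theta_{\rm H}=\frac{\sigma_{\rm dc}}{\sigma_{\rm H}}=\frac{4h_1}{h_2}\,\frac{\gamma\,T^{3/2}}{\omega_c}\left[1+O(\sqrt T)\right].\tag{4.6}$$

The leading Hall angle is independent of the hybridization, and the Hall coefficient grows as $T^{-1/2}$.

For a circular Fermi surface with $w=\cos2\theta$, density $n$ and mass $m$, the angular integrals can be done exactly:

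$$\sigma_{\rm dc}=\frac{ne^2}{2m}\left\langle\frac1{\sqrt{B(A+B)}}\right\rangle,\qquad\sigma_{\rm H}=\frac{ne^2\omega_c}{8m}\left\langle\frac{A+2B}{[B(A+B)]^{3/2}}\right\rangle.\tag{4.7}$$

If $\alpha/\gamma$ is the lowest of the three scales above, the resistivity crosses over from $T$ to $T^{3/2}$ at $T\sim\alpha/\gamma$. The law $\cot\theta_{\rm H}\propto T^{3/2}$ holds on both sides of this crossover.

### 4.2 Why no fine-tuning is needed

The ratio of couplings seen by an electron is $\alpha w_{\mathbf k}^2/\gamma$. Along the Fermi surface it takes every value from zero to its maximum. At any low temperature there are therefore points where the two damping terms balance, and these points set the width of the arcs that carry the current. The balance imposed by hand in [3] occurs here automatically.

The exponent is fixed by the quantum fluctuations. For classical throats, $A\propto T^{2\Delta_\chi-1}$ and $B_O\propto T^{2\Delta_O}$. Their geometric mean is linear in $T$ only on the line

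$$\Delta_\chi+\Delta_O=\tfrac32.\tag{4.8}$$

By (3.1), Schwarzian fluctuations give both operators the temperature scaling of dimension $3/4$. This places every theory of the form (2.1) on that line.

In the generalized Drude description of [3], one defines $\tau_{\rm d}=\sigma_{\rm H}/(\omega_c\sigma_{\rm dc})$ and $\bar n=\sigma_{\rm dc}/(e^2\tau_{\rm d})$. Here $\tau_{\rm d}\propto T^{-3/2}$ is the nodal lifetime, and $\bar n\propto T^{1/2}$ measures the length of the arcs.

### 4.3 Planckian dissipation from a fluctuating hybridization

Ref. [3] suggested promoting the hybridization to a field. With quantum throats, a simple version of this idea makes the Planckian regime exact as $T\to0$.

Take $\chi$ to be even under the reflections, with $w_{\mathbf k}=1$. Give each throat a free coordinate $\phi$ of mass $m_\phi$, on a circle whose length is sent to infinity. In (2.1), replace $\chi$ by $Y(\phi)\chi$. We assume that the power spectrum $P(q)$ of $Y$ is even, bounded, integrable and continuous, with $P(0)>0$.

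A Fourier component $q$ transfers the energy $q^2/2m_\phi+qp_\phi/m_\phi$ to the coordinate, where the momentum $p_\phi$ is Maxwell distributed. Put $q=z\sqrt{m_\phi T}$, and let $\mathbb E$ denote the average over a standard Gaussian variable $r$. Then

$$S_{Y\chi}(Tx)=\sqrt{m_\phi T}\int dz\,P\big(z\sqrt{m_\phi T}\big)\;\mathbb E\,S_\chi\!\left(T\big[x-\tfrac12z^2-zr\big]\right).\tag{4.9}$$

By (3.1), $S_\chi(Ty)$ is bounded by a constant times $\sqrt T\,e^{y/2}$. Also, $\mathbb E\,e^{-z^2/4-zr/2}=e^{-z^2/8}$ is integrable. By dominated convergence, the limit of $S_{Y\chi}/T$ is obtained by replacing $P$ with $P(0)$ and $S_\chi$ with its scaling form.

In imaginary time the convolution becomes a product. With $\Xi=\beta/[\tau(\beta-\tau)]$, the two factors are

$$P(0)\sqrt{2\pi m_\phi}\;\Xi^{1/2}\qquad\text{and}\qquad\frac{\pi a_{\Delta_\chi}}{4}\;\Xi^{3/2}.$$

Their product is proportional to

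$$\Xi^2=\beta^2\int_0^\infty dE\,dE'\,EE'\,e^{-\tau E'-(\beta-\tau)E}=\int d\omega\,e^{-\omega\tau}\,(|\omega|+2T)\,e^{(\omega-|\omega|)/2T}.$$

The term $B$ is now subleading, and we find

$$\lim_{T\to0}\frac{\Gamma_{\mathbf k}(Tx)}{T}=\zeta\,\mathcal P(x),\qquad\mathcal P(x)=(2+|x|)\big(1+e^{-|x|}\big),\qquad\zeta=\frac\pi8\,\alpha P(0)\sqrt{2\pi m_\phi}.\tag{4.10}$$

Restricting (4.9) to $|z|,|r|\leq1$ shows that $\Gamma_{\mathbf k}/T$ is bounded below by a constant times $e^{-|x|/4}$ at small $T$. We may therefore take the limit inside (4.1). For a circular Fermi surface,

$$\sigma_{\rm dc}\simeq\frac{ne^2}{2m}\,\frac{\langle\mathcal P^{-1}\rangle}{\zeta\,T},\qquad\tau_{\rm d}\simeq\frac{\langle\mathcal P^{-2}\rangle}{2\zeta\langle\mathcal P^{-1}\rangle}\,\frac1T,\qquad\bar n\simeq\frac nm\,\frac{\langle\mathcal P^{-1}\rangle^2}{\langle\mathcal P^{-2}\rangle}.\tag{4.11}$$

These are the properties of the Planckian regime of [3]: linear resistivity, $\tau_{\rm d}\propto1/T$, and a carrier density independent of the temperature and the couplings. Here they are asymptotically exact for every $\nu$ and every ratio of couplings.

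This variant is a marginal Fermi liquid [21], so ${\rm Re}\,\Sigma_R$ contains the usual logarithm, which does not enter (4.11). It also assumes a flat direction for $\phi$. The nodal theory needs no such assumption.

## 5 Optical conductivity

We return to the nodal theory. Appendix A gives

$$\sigma(\Omega)=\frac{N_fe^2}{8\pi^2}\int d\omega\,\frac{n_F(\omega)-n_F(\omega+\Omega)}{\Omega}\oint\frac{v\,ds}{-i\Omega+i\Sigma_R(\omega+\Omega)-i\Sigma_R(\omega)^*}.\tag{5.1}$$

At $T=0$, $B(\epsilon)\propto\epsilon^{3/2}$ for small $\epsilon$. Its dispersion integral therefore gives a finite nodal quasiparticle weight,

$$Z^{-1}=1+\frac2\pi\int_0^\infty d\epsilon\,\frac{B(\epsilon)}{\epsilon^2}.$$

Take $T\to0$ at fixed $X=\Omega/T>0$. To leading order, the denominator in (5.1) is $\tilde Aw^2+\tilde B$, with

$$\tilde A=-i\alpha\sqrt T\,\big[\mathcal F(x+X)-\mathcal F(x)^*\big],\qquad\tilde B=-i\Omega/Z.$$

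By (3.9), $|{\rm Re}\,\mathcal F|$ is bounded by a constant times ${\rm Im}\,\mathcal F$. The phase of $\tilde B/\tilde A$ therefore stays away from $\pm\pi$, and the derivation of (4.2) applies with complex $\varepsilon$. We obtain

$$\sigma(\Omega,T)\simeq2\sigma_0\sqrt{\frac Z\alpha}\;T^{-3/4}\,\Phi(X),\tag{5.2}$$

$$\Phi(X)=\frac1{\sqrt{-iX}}\int\frac{dx}{X}\left(\frac1{e^x+1}-\frac1{e^{x+X}+1}\right)\Big(-i\big[\mathcal F(x+X)-\mathcal F(x)^*\big]\Big)^{-1/2}.\tag{5.3}$$

The function $\Phi$ contains no parameter.

**The tail:** For large $|x|$, $\mathcal F(x)\simeq\frac{\sqrt\pi}{4}({\rm sgn}\,x+i)\sqrt{|x|}$. For large $X$, the Fermi factors restrict the integral to $x=-uX$ with $0<u<1$. In this range,

$$-i\big[\mathcal F(x+X)-\mathcal F(x)^*\big]\simeq\sqrt{\pi/8}\,\sqrt{-iX}\,\big(\sqrt u+\sqrt{1-u}\big).$$

Hence, at low frequencies with $\Omega\gg T$,

$$\sigma(\Omega)\simeq2\sigma_0\sqrt{\frac Z\alpha}\left(\frac8\pi\right)^{1/4}(-i\Omega)^{-3/4}\int_0^1\frac{du}{(\sqrt u+\sqrt{1-u})^{1/2}}.\tag{5.4}$$

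The phase of the conductivity is constant and equals $67.5^\circ$. For comparison, an exponent near $0.65$ and a phase near $60^\circ$ were measured in optimally doped Bi-2212 [22]. We have not attempted a fit.

**The central peak:** For $\Omega\ll T$, the damping $B$ must be retained. The same calculation gives

$$\sigma(\Omega)\simeq2\sigma_0\left\langle\big[2A\,(2B-i\Omega/Z)\big]^{-1/2}\right\rangle.\tag{5.5}$$

This reduces to (4.4) at $\Omega=0$, and matches (5.2) for $\Omega\gg Z\gamma T^{3/2}$.

## 6 Robustness of the mechanism

**Unequal throats and further operators:** Suppose the throats on a site have different values of $C$, $\Delta_\chi$ and $\Delta_O$, lying in compact subsets of $(0,\infty)$. By (3.1), each contributes the same scaling function with a positive amplitude. Only $\alpha$, $\gamma$ and $b$ change. The homogenization of the throat self-energies anticipated in [3] is thus realized, up to their amplitudes.

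Couplings to finitely many further primaries have the same effect. All fermionic form factors vanish on the diagonals by symmetry, so their squared slopes at these nodes simply add.

**Charging energy:** So far the gauge field of each throat has been frozen at its particle-hole symmetric value, as in [3]. Quantizing it gives charge sectors with energies $E_C(Q-Q_0)^2$, where $Q_0$ is set by the chemical potential. The correlator of $\chi$ then factorizes into (2.3) and a charging factor [14].

Coulomb blockade does not remove the effect at generic filling. Take identical throats with mean charge $Q_*+p$, where $Q_*$ is an integer and $0<p<1$. For $T\ll E_C$, only the sectors $Q_*$ and $Q_*+1$ are occupied, up to exponentially small terms. Their probabilities are $1-p$ and $p$. This pins the addition energy to $\eta T$, with $\eta=\ln[(1-p)/p]$. At low frequencies,

$$A=\pi g^2\big[(1-p)\,S_\chi(\omega-\eta T)+p\,S_\chi(\eta T-\omega)\big].\tag{6.1}$$

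By (3.1), this amounts to the replacement

$$\mathcal A(x)\ \to\ \sqrt{p(1-p)}\,\cosh\frac x2\;\kappa(x-\eta).\tag{6.2}$$

The neutral correlator is unchanged. Equations (4.4)–(4.6) therefore hold as $T\to0$ for every $E_C>0$ and every non-integer filling, with $h_1$ and $h_2$ now depending on $p$.

**What ends the scaling regime:** An elastic damping $\Gamma_{\rm el}$ without nodes adds to $B$. By (4.3), it restricts linear resistivity to $T\gg(\Gamma_{\rm el}/\gamma)^{2/3}$. Impurities produce such a term. So does an electrostatic coupling $c^\dagger c\sum_aQ_a/M$ to the throat charges, which gives $\Gamma_{\rm el}=O(1/M)$.

In addition, (2.3) ignores the discreteness of the throat spectrum. This matters at temperatures exponentially small in the extremal entropy. Our $T\to0$ statements refer to the clean theory in the limit of Sec. 2.

## 7 Conclusions and outlook

Quantum fluctuations of the throats remove the dependence of the low-energy self-energy on the critical exponents, apart from its amplitudes. With nodal hybridization, they produce linear-in-$T$ resistivity for arbitrary couplings. They also produce a superlinear inverse Hall angle and a fractional optical tail. All of these hold at low energies, where the effective theory is valid.

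Three limitations remain.

- The Hall exponent is $3/2$, rather than the value $2$ commonly quoted for cuprates and obtained in a finite window in [11].
- The nodal theory has an anomalous Hall angle but a non-Planckian $\tau_{\rm d}$, while the variant of Sec. 4.3 is Planckian with a single lifetime. We have not obtained both properties in one theory.
- The weak-field expansion requires $\omega_c\ll\gamma^{3/2}\alpha^{-1/2}T^2$, so that an electron decays before it crosses a nodal arc. As in other cold-spot models, we expect a large orbital magnetoresistance.

The natural next steps are to solve the kinetic equation at finite field, to compute the $1/M$ corrections, and to study the pairing instability mediated by $O$.

## Appendix A: The transport formulae

At leading order in $N_f$, the current correlator is a single electron loop with ladder insertions of the $O$ correlator. Each rung is independent of momentum. The velocity is odd under $\mathbf k\to-\mathbf k$ and the propagators are even, so the ladder corrections vanish, as in [23].

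The momentum dependence of $w_{\mathbf k}$ also gives a hybridization current. Its vertex lacks the factor of Fermi velocity, and its contribution is suppressed by $|\Sigma|/E_F$.

We write $d^2k=ds\,d\xi/v$ in the remaining bubble and use

$$\int\frac{d\xi}{2\pi}\,G_R(\omega+\Omega)\,G_R(\omega)^*=\frac1{-i\Omega+i\Sigma_R(\omega+\Omega)-i\Sigma_R(\omega)^*}.$$

Square symmetry allows us to replace $v_x^2$ by $v^2/2$. This gives (5.1).

For the Hall response we use the kinetic equation of Prange and Kadanoff [24]. It requires a large $E_F$ and a self-energy independent of $\xi$, but it does not require sharp quasiparticles. For the $\xi$-integrated distribution $F(\omega,s)$ in static fields, it reads

$$e\,\mathbf v\cdot\mathbf E\;\partial_\omega F-eHv\,\partial_sF=(1-F)\,\Sigma^{\rm in}-F\,\Sigma^{\rm out},\qquad\Sigma^{\rm in}+\Sigma^{\rm out}=2\Gamma_{\mathbf k}.\tag{A.1}$$

The contributions of $\chi$ and of the Fermi-liquid bath to $\Sigma^{\rm in,out}$ keep their equilibrium values. The contribution of $O$ depends on $F$ only through $\oint F\,ds/v$. This integral is unchanged at linear order in $\mathbf E$, because the perturbation of $F$ is odd under inversion.

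Writing $F=n_F-e\,n_F'\,\mathbf E\cdot\boldsymbol\psi$, we therefore obtain

$$(2\Gamma_{\mathbf k}-eHv\,\partial_s)\,\boldsymbol\psi=\mathbf v,\qquad\sigma_{ij}=\frac{N_fe^2}{4\pi^2}\left\langle\oint\frac{ds}{v}\,v_i\,\psi_j\right\rangle.\tag{A.2}$$

At zeroth order in $H$, $\boldsymbol\psi=\boldsymbol\ell:=\mathbf v/2\Gamma_{\mathbf k}$. This gives the first formula in (4.1). The first-order term is $eH|\boldsymbol\ell|\,\partial_s\boldsymbol\ell$, so

$$\sigma_{\rm H}=\frac{N_fe^3H}{4\pi^2}\left\langle\oint\ell_x\,d\ell_y\right\rangle=\frac{N_fe^3H}{8\pi^2}\left\langle\oint|\boldsymbol\ell|^2\,d\vartheta\right\rangle.\tag{A.3}$$

This is Ong's formula [25] averaged over frequency, and it gives the second formula in (4.1).
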